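\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symmetry of the coupled Painlev\'e VI system]
{The $D_6^{(1)}$ symmetry of the coupled Painlev\'e VI system\\
from a sum and a product of $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sasano's theorem that the four-dimensional coupled
Painlev\'e VI system has extended affine Weyl group symmetry of type
$D_6^{(1)}$. The Hamiltonian is written in terms of the sum and the product of
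two $2\times2$ matrices, and the three inner reflections change neither.
Two diagram automorphisms and one evident symmetry then produce the whole
group. In an appendix we also prove by hand the characterization of the system
by holomorphy conditions.
\end{abstract}

\maketitle

\section{Introduction}

In 1987, Okamoto \cite{O} showed that the affine Weyl group of type $D_4^{(1)}$
acts on the sixth Painlev\'e equation. Sasano \cite{S} found an analogue of type
$D_6^{(1)}$ in dimension four, namely
\begin{equation}\label{sys}
\frac{dx}{dt}=\frac{\partial H}{\partial y},\quad
\frac{dy}{dt}=-\frac{\partial H}{\partial x},\quad
\frac{dz}{dt}=\frac{\partial H}{\partial w},\quad
\frac{dw}{dt}=-\frac{\partial H}{\partial z},
\end{equation}
where
\begin{equation}\label{ham}
\begin{split}
H={}&H_{VI}(x,y,t;\alpha_0,\alpha_1,\alpha_2,
       \alpha_3+2\alpha_4+\alpha_5,\alpha_3+\alpha_6)\\
&+H_{VI}(z,w,t;\alpha_0+\alpha_3,\alpha_1+2\alpha_2+\alpha_3,
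       \alpha_4,\alpha_5,\alpha_6)\\
&+\frac{2(x-t)yz\{(z-1)w+\alpha_4\}}{t(t-1)}
\end{split}
\end{equation}
and $\alpha_0+\alpha_1+2(\alpha_2+\alpha_3+\alpha_4)+\alpha_5+\alpha_6=1$.
The Painlev\'e VI Hamiltonian is defined, for
$\delta_0+\delta_1+2\delta_2+\delta_3+\delta_4=1$, by
\begin{equation}\label{pvi}
\begin{split}
&t(t-1)H_{VI}(q,p,t;\delta_0,\dots,\delta_4)
 =q(q-1)(q-t)p^2+\delta_2(\delta_1+\delta_2)q\\
&\qquad-\{(\delta_0-1)q(q-1)+\delta_3q(q-t)+\delta_4(q-1)(q-t)\}p.
\end{split}
\end{equation}

\begin{remark}
Our $\alpha_3,\alpha_4,\alpha_5,\alpha_6$ are called
$\gamma_1,\beta_2,\beta_3,\beta_4$ in \cite[Theorem 2.3]{S}.
\end{remark}

The main theorem of \cite{S} lists eleven B\"acklund transformations of
\eqref{sys}. Its proof is a direct calculation, which is not displayed there.
Fuji and Suzuki \cite{FS} derived the system and its seven reflections, for all
types $D_{2n+2}^{(1)}$, from a Drinfeld--Sokolov hierarchy. In the present case
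this amounts to a Lax pair in the loop algebra of $\mathfrak{so}_{12}$; they
quote the diagram automorphisms from Sasano. The system also describes the
isomonodromic deformation of a Fuchsian system of rank four, by work of Sakai
and of Fuji, Inoue, Shinomiya and Suzuki (see \cite{FISS}). Here we look for an
explanation that needs neither a linear problem nor a long calculation.

\begin{problem}
Write the Hamiltonian \eqref{ham} in a form from which its symmetry can be read
off.
\end{problem}

Proposition \ref{form} below gives such a form. Section 2 contains the
statements and the sources of the ideas used. We rewrite the Hamiltonian in
Section 3, identify the group in Section 4, and prove the symmetry in Section 5.
The Appendix, which that proof does not use, treats the holomorphy conditions.

\section{Motivation and main results}

A monic quadratic matrix polynomial can in general be factored as
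$(\lambda-M_1)(\lambda-M_2)$ in several ways, by redistributing the eigenvalues
between the factors. All these factorizations have the same $M_1+M_2$ and
$M_1M_2$. For $2\times2$ matrices one obtains an action of
$\mathfrak S_4=W(A_3)$. This mechanism is known: see Odesskii \cite{Od}, and
Derkachov, Karakhanyan and Kirschner \cite{DKK}. Our $M_1,M_2$ are classical
versions of the $\mathfrak{sl}_2$ Lax matrices in \cite{DKK}, and the reflections
$s_2,s_3,s_4$ below correspond to the three parameter permutations there.
That Painlev\'e VI itself has a Hamiltonian of degree two in $\mathfrak{sl}_2$
variables is known, in elliptic form, from Levin, Olshanetsky and Zotov
\cite{LOZ}. What we add is the expression of the coupled Hamiltonian \eqref{ham}
through $M_1+M_2$ and $M_1M_2$, and the resulting proof.

\smallskip
{\bf Notation.} The Dynkin diagram $\Gamma$ of type $D_6^{(1)}$ has nodes
$0,\dots,6$ and edges $02$, $12$, $23$, $34$, $45$, $46$. Its automorphism group
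is dihedral of order $8$. It contains
\[
\sigma_1=(01)(56),\quad \sigma_2=(05)(16)(24),\quad
\sigma_3=(56),\quad \sigma_4=(01),
\]
and is generated by $\sigma_2,\sigma_3$. We put $K=t(t-1)H$, and write
$F\equiv G$ if $F-G$ does not depend on $x,y,z,w$. The Poisson bracket is the
canonical one with $\{y,x\}=\{w,z\}=1$. Products of transformations are
compositions of maps, and $\tau(F)$ means $F\circ\tau$.

\smallskip
On the parameters, let $s_i$ change the sign of $\alpha_i$, add $\alpha_i$ to
each $\alpha_j$ with $j$ adjacent to $i$, and fix the others. Let $\pi_k$ replace
each $\alpha_i$ by $\alpha_{\sigma_k(i)}$. On the variables they act as follows,
where unlisted variables are fixed:
\begin{gather*}
s_0:y\mapsto y-\frac{\alpha_0}{x-t},\qquad
s_1:\text{identity},\qquad
s_2:x\mapsto x+\frac{\alpha_2}{y},\\
s_3:(y,w)\mapsto\Bigl(y-\frac{\alpha_3}{x-z},\ w+\frac{\alpha_3}{x-z}\Bigr),\\
s_4:z\mapsto z+\frac{\alpha_4}{w},\qquad
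s_5:w\mapsto w-\frac{\alpha_5}{z-1},\qquad
s_6:w\mapsto w-\frac{\alpha_6}{z}.
\end{gather*}
The images of $(x,y,z,w,t)$ under the $\pi_k$ are
\begin{align*}
\pi_1:\ &\Bigl(\tfrac{t(x-1)}{x-t},\
 -\tfrac{(x-t)((x-t)y+\alpha_2)}{t(t-1)},\
 \tfrac{t(z-1)}{z-t},\
 -\tfrac{(z-t)((z-t)w+\alpha_4)}{t(t-1)},\ t\Bigr),\\
\pi_2:\ &\Bigl(\tfrac tz,\ -\tfrac{z(zw+\alpha_4)}t,\
 \tfrac tx,\ -\tfrac{x(xy+\alpha_2)}t,\ t\Bigr),\\
\pi_3:\ &(1-x,\ -y,\ 1-z,\ -w,\ 1-t),\\
\pi_4:\ &\Bigl(\tfrac{(t-1)x}{t-x},\
 \tfrac{(x-t)((x-t)y+\alpha_2)}{t(t-1)},\
 \tfrac{(t-1)z}{t-z},\
 \tfrac{(z-t)((z-t)w+\alpha_4)}{t(t-1)},\ 1-t\Bigr).
\end{align*}

\begin{theorem}[{\cite[Theorem 2.3]{S}}]\label{main}
The maps $s_0,\dots,s_6,\pi_1,\dots,\pi_4$ are birational and symplectic, and
each carries the system \eqref{sys} to the same system with the transformed
parameters. They generate the extended affine Weyl group
$W(D_6^{(1)})\rtimes\operatorname{Aut}\Gamma$, with the $s_i$ as simple
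reflections and $\pi_k$ as $\sigma_k$.
\end{theorem}

The second result concerns the following coordinate systems:
\begin{align*}
r_0&:\bigl(-((x-t)y-\alpha_0)y,\,1/y,\,z,\,w\bigr),&
r_1&:\bigl(1/x,\,-x(xy+\alpha_1+\alpha_2),\,z,\,w\bigr),\\
r_2&:\bigl(1/x,\,-x(xy+\alpha_2),\,z,\,w\bigr),&
r_3&:\bigl(-((x-z)y-\alpha_3)y,\,1/y,\,z,\,y+w\bigr),\\
r_4&:\bigl(x,\,y,\,1/z,\,-z(zw+\alpha_4)\bigr),&
r_5&:\bigl(x,\,y,\,-((z-1)w-\alpha_5)w,\,1/w\bigr),\\
r_6&:\bigl(x,\,y,\,-(zw-\alpha_6)w,\,1/w\bigr).
\end{align*}
As in \cite{S}, an element $F\in\mathbb C(t)[x,y,z,w]$ satisfies the
\emph{holomorphy conditions} if $F$ is polynomial in each of $r_1,\dots,r_6$
and $F-y$ is polynomial in $r_0$.

\begin{theorem}[{cf.\ \cite[Theorem 2.10]{S}}]\label{hol}
The Hamiltonian $H$ satisfies the holomorphy conditions. If $\alpha_1\ne0$,
every $F$ of degree at most $5$ satisfying them has $F\equiv H$.
\end{theorem}

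The restriction $\alpha_1\neq0$ is not written in \cite{S}, but it is necessary
(Remark \ref{zero}).

\section{A matrix form of the Hamiltonian}

We use the standard coordinates $\varepsilon_1,\dots,\varepsilon_6$ on the
parameter space:
\[
\alpha_0=1-\varepsilon_1-\varepsilon_2,\qquad
\alpha_i=\varepsilon_i-\varepsilon_{i+1}\quad(1\le i\le5),\qquad
\alpha_6=\varepsilon_5+\varepsilon_6.
\]
For $1\le i\le5$, the reflection $s_i$ exchanges $\varepsilon_i$ and
$\varepsilon_{i+1}$. Put $c_1=(\varepsilon_2+\varepsilon_3)/2$,
$c_2=(\varepsilon_4+\varepsilon_5)/2$ and
\begin{gather*}
A=(q-t)p+\tfrac a2,\qquad B=q(q-1)p+a\bigl(q-\tfrac12\bigr),\\
C=\{A,B\}=(q^2-2tq+t)p+a(q-t).
\end{gather*}
A subscript $1$ on these letters means $(q,p,a)=(x,y,\alpha_2)$, and a subscript
$2$ means $(q,p,a)=(z,w,\alpha_4)$. With the matrices
\begin{gather*}
M_1=\begin{pmatrix}\varepsilon_2+xy&-x(xy+\alpha_2)\\
 y&\varepsilon_3-xy\end{pmatrix},\qquad
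M_2=\begin{pmatrix}\varepsilon_4+zw&-z(zw+\alpha_4)\\
 w&\varepsilon_5-zw\end{pmatrix},\\
U=\begin{pmatrix}1/2&-t\\0&-1/2\end{pmatrix},\qquad
V=\begin{pmatrix}-1/2&0\\-1&1/2\end{pmatrix},\qquad
[V,U]=\begin{pmatrix}-t&t\\-1&t\end{pmatrix},
\end{gather*}
we have $A_i=\tr(UM_i)$, $B_i=\tr(VM_i)$, $C_i=\tr([V,U]M_i)$ and
$2c_i=\tr M_i$.

\begin{proposition}\label{form}
With $S=M_1+M_2$, we have
\begin{align}
\begin{split}\label{spin}
K&\equiv A_1B_1+2A_1B_2+A_2B_2\\
&\qquad+\varepsilon_6(A_1+A_2)+\varepsilon_1(B_1+B_2)-c_1C_1-c_2C_2,
\end{split}\\
K&\equiv\bigl(\tr(US)+\varepsilon_1\bigr)\bigl(\tr(VS)+\varepsilon_6\bigr)
 +\tr\bigl([V,U](M_1M_2-\tfrac12S^2)\bigr).\label{trace}
\end{align}
\end{proposition}

\begin{proof}
Let $b_0=q(q-1)$, $b_3=q(q-t)$, $b_4=(q-1)(q-t)$. Up to terms free of $q,p$,
\begin{gather*}
AB\equiv q(q-1)(q-t)p^2+\tfrac a2\bigl((b_0+b_3+b_4)p+aq\bigr),\\
A\equiv(b_3-b_4)p,\qquad B\equiv b_0p+aq,\qquad C\equiv(b_3+b_4-b_0)p+aq.
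\end{gather*}
For $a=\delta_2$ this gives
\[
t(t-1)H_{VI}\equiv AB+\frac{\delta_4-\delta_3}2A
+\frac{1+\delta_1-\delta_0}2B-\frac{\delta_2+\delta_3+\delta_4}2C,
\]
because the coefficients of $b_0p$, $b_3p$, $b_4p$, $aq$ on the right are
$1-\delta_0$, $-\delta_3$, $-\delta_4$, $\delta_1+\delta_2$, as in \eqref{pvi}.
For the two copies of $H_{VI}$ in \eqref{ham}, the coefficients of $A,B,C$ are
$(\varepsilon_6-\alpha_4,\varepsilon_1,-c_1)$ and
$(\varepsilon_6,\varepsilon_1+\alpha_2,-c_2)$. The coupling term of $K$ is
\[
2(A_1-\alpha_2/2)(B_2+\alpha_4/2)\equiv2A_1B_2+\alpha_4A_1-\alpha_2B_2.
\]
Adding the three parts proves \eqref{spin}.

Next, $2M_1M_2-S^2=[M_1,M_2]-M_1^2-M_2^2$, so \eqref{trace} follows from
\eqref{spin} and
\[
\tfrac12\tr([V,U]M_i^2)=c_iC_i,\qquad
\tfrac12\tr([V,U][M_1,M_2])=A_1B_2-A_2B_1.
\]
The first equality comes from the Cayley--Hamilton theorem. The second is
Lagrange's identity for cross products. Indeed, traceless $2\times2$ matrices
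satisfy $XY+YX=\tr(XY)I$. Hence
$\frac12[[V,U],M]=[VU,M]=\tr(UM)V-\tr(VM)U$ for traceless $M$, and so for all
$M$. Take $M=M_1$, multiply by $M_2$, and take the trace.
\end{proof}

\section{The group of type $D_6^{(1)}$}

This section does not involve the Hamiltonian. The Coxeter relations for
reflections of this kind are due to Noumi and Yamada \cite{NY}; we include a
proof for completeness.

\begin{proposition}\label{group}
The maps $\pi_2,\pi_3$ are involutions, and
\begin{equation}\label{conj}
\pi_ks_i\pi_k=s_{\sigma_k(i)}\quad(k=2,3),\qquad
\pi_4=\pi_2\pi_3\pi_2,\qquad \pi_1=\pi_3\pi_4.
\end{equation}
The $s_i$ and $\pi_k$ generate $W(D_6^{(1)})\rtimes\operatorname{Aut}\Gamma$.
\end{proposition}

\begin{proof}
On the parameters we have the standard action of this group, so relations need
to be checked only on the variables.

{\bf Step 1}: \emph{Diagram automorphisms.} The affine involution $\pi_3$
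exchanges the formulas for $s_5$ and $s_6$ and preserves the other five. For
$\pi_2$, use the coordinates $(x,\xi,z,\eta)$, where $\xi=xy+\alpha_2/2$ and
$\eta=zw+\alpha_4/2$. Then $\pi_2$ is the involution
$(x,\xi,z,\eta)\mapsto(t/z,-\eta,t/x,-\xi)$, and the reflections read
\begin{align*}
s_0&:\xi\mapsto\xi-\tfrac{\alpha_0}2\,\tfrac{x+t}{x-t},&
s_5&:\eta\mapsto\eta-\tfrac{\alpha_5}2\,\tfrac{z+1}{z-1},\\
s_1&:\xi\mapsto\xi+\tfrac{\alpha_1}2,&
s_6&:\eta\mapsto\eta-\tfrac{\alpha_6}2,\\
s_2&:x\mapsto x\,\tfrac{2\xi+\alpha_2}{2\xi-\alpha_2},&
s_4&:z\mapsto z\,\tfrac{2\eta+\alpha_4}{2\eta-\alpha_4},\\
s_3&:\xi\mapsto\xi-\tfrac{\alpha_3}2\,\tfrac{x+z}{x-z},&
s_3&:\eta\mapsto\eta+\tfrac{\alpha_3}2\,\tfrac{x+z}{x-z}.
\end{align*}
The substitution $\pi_2$ exchanges the two columns.

Both $\pi_2\pi_3\pi_2$ and $\pi_4$ send $(x,z,t)$ to
$\bigl(\frac{1-t}{1-t/x},\frac{1-t}{1-t/z},1-t\bigr)$. Both change the signs of
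$A_1$ and $A_2$: for $\pi_4$ this is read from its formula, and for the product
it follows from
\begin{equation}\label{AB}
\pi_2:\ A_1\leftrightarrow B_2,\ \ A_2\leftrightarrow B_1;\qquad
\pi_3:\ A_i\mapsto A_i,\ \ B_i\mapsto-B_i.
\end{equation}
(For instance, $\pi_2(A_1)=(z-1)(zw+\alpha_4)+\alpha_4/2=B_2$.) Since
$(x,A_1,z,A_2)$ are birational coordinates, the two maps agree. The equality
$\pi_1=\pi_3\pi_4$ is visible in the definitions. Finally, $\pi_1$ acts on each
pair by $(q-t,A)\mapsto(t(t-1)/(q-t),-A)$, so $(\pi_3\pi_2)^4=\pi_1^2=1$. Thus
$\langle\pi_2,\pi_3\rangle\cong\operatorname{Aut}\Gamma$.

{\bf Step 2}: \emph{Coxeter relations.} Conjugating by $\pi_4$ or $\pi_2$, we may
assume that the nodes involved differ from $1$. Put
\[
(f_0,f_2,f_3,f_4,f_5,f_6)=(x-t,\ y,\ x-z,\ w,\ z-1,\ z).
\]
Then $s_i$ adds $(\alpha_i/f_i)v_i$ to the point $(x,y,z,w)$, where
$v_i=\{f_i,(x,y,z,w)\}$ is a constant vector. It fixes $f_i$ and negates
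$\alpha_i$, so $s_i^2=1$. If $i\ne j$ are not adjacent, then $\{f_i,f_j\}=0$.
Neither reflection changes the displacement of the other, so they commute.

If $i,j$ are adjacent, order them so that $\{f_i,f_j\}=1$, and write
$(f,g,a,b)=(f_i,f_j,\alpha_i,\alpha_j)$. Then $s_i(g)=g+a/f$ and
$s_j(f)=f-b/g$. The total displacements under $s_is_js_i$ and $s_js_is_j$ are
\[
\frac af\,v_i+\frac{(a+b)f}{fg+a}\,v_j+\frac{b(fg+a)}{f(fg-b)}\,v_i,
\qquad
\frac bg\,v_j+\frac{(a+b)g}{fg-b}\,v_i+\frac{a(fg-b)}{g(fg+a)}\,v_j.
\]
Both equal $(a+b)\bigl(\frac{g}{fg-b}v_i+\frac{f}{fg+a}v_j\bigr)$.

{\bf Step 3}: \emph{Faithfulness.} An affine Weyl group permutes its alcoves
simply transitively \cite[\S4.5]{H}. The group $\operatorname{Aut}\Gamma$
preserves the alcove $\{\alpha_0,\dots,\alpha_6>0\}$ and permutes its walls
faithfully. Hence the semidirect product already acts faithfully on the real
parameters.
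\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{group}, it remains to treat $s_1,s_2,s_3,s_4,\pi_2,\pi_3$,
since the other five maps are products of these. All six are birational
involutions, and their formulas show that they preserve
$dy\wedge dx+dw\wedge dz$ for fixed $t$. The four reflections do not involve
$t$, so for them it suffices to show $s_i(K)\equiv K$.

{\bf Step 1}: \emph{The reflection $s_1$.} The parameters $\alpha_1,\alpha_2$
enter \eqref{ham} only through the sum and the product of $\alpha_2$ and
$\alpha_1+\alpha_2$. The map $s_1$ exchanges these two numbers.

{\bf Step 2}: \emph{The reflections $s_2,s_3,s_4$.} They fix $\varepsilon_1$ and
$\varepsilon_6$. By \eqref{trace}, it suffices that they fix $M_1+M_2$ and
$M_1M_2$. The maps $s_2$ and $s_4$ fix every entry of $M_1$ and $M_2$. The map
$s_3$ acts by
\[
M_1\mapsto M_1-\alpha_3P,\qquad M_2\mapsto M_2+\alpha_3P,\qquad
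P=\frac1{x-z}\begin{pmatrix}x\\1\end{pmatrix}
\begin{pmatrix}1&-z\end{pmatrix},
\]
so it fixes the sum. Since $M_1P=\varepsilon_3P$, $PM_2=\varepsilon_4P$ and
$P^2=P$, the product changes by
$\alpha_3(\varepsilon_3-\varepsilon_4-\alpha_3)P=0$.

{\bf Step 3}: \emph{The automorphism $\pi_3$.} By \eqref{AB} and $C=\{A,B\}$, it
fixes $A_i$ and negates $B_i,C_i$. It also negates $\varepsilon_6$ and fixes the
other $\varepsilon_j$. So \eqref{spin} gives $\pi_3(H)\equiv-H$, which is what
the change of time $t\mapsto1-t$ requires.

{\bf Step 4}: \emph{The automorphism $\pi_2$.} By \eqref{AB}, it sends
$(C_1,C_2)$ to $(-C_2,-C_1)$. On the parameters it acts by
\[
(\varepsilon_1,\varepsilon_6,c_1,c_2)\mapsto
\bigl(\varepsilon_6+\tfrac12,\ \varepsilon_1-\tfrac12,\
\tfrac12-c_2,\ \tfrac12-c_1\bigr).
\]
Only the shifts by $\frac12$ affect \eqref{spin}. Since $A-B+C=(1-t)(2qp+a)$,
\[
\pi_2(K)-K\equiv\tfrac12\sum_{i=1}^2(A_i-B_i+C_i)\equiv(1-t)(xy+zw).
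\]
Let $(X,Y,Z,W)$ be the new variables. As $X,Z$ carry an explicit factor $t$ and
$Y,W$ a factor $1/t$, they satisfy Hamilton's equations with the Hamiltonian
\[
H+\frac{XY+ZW}t\equiv H-\frac{xy+zw}t\equiv\pi_2(H).
\]
This proves Theorem \ref{main}. \qed

\section{Appendix}

We prove Theorem \ref{hol}. The link between the reflections and the coordinate
systems $r_i$ is the theme of \cite{S} and of Sasano and Yamada \cite{SY}.
For $i=0,2,3,4,5,6$, let $(f,g,a)$ be, respectively,
\begin{gather*}
(x-t,y,\alpha_0),\quad (y,x,-\alpha_2),\quad (x-z,y,\alpha_3),\\
(w,z,-\alpha_4),\quad (z-1,w,\alpha_5),\quad (z,w,\alpha_6).
\end{gather*}
Complete $(f,g)$ to affine coordinates by the pair $(z,w)$ for $i=0,2$, by
$(z,y+w)$ for $i=3$, and by $(x,y)$ otherwise. In these coordinates $s_i$ only
replaces $g$ by $g-a/f$, and $r_i$ only replaces $(f,g)$ by $u=-g(fg-a)$ and
$v=1/g$. We have
\begin{equation}\label{chart}
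f=v(a-uv),\qquad g=\frac1v,\qquad g-\frac af=\frac u{uv-a}.
\end{equation}
By the \emph{top part} of a polynomial we mean its homogeneous part of highest
degree in $(y,w)$.

\begin{lemma}\label{top}
Let $G\in\mathbb C(t)[x,y,z,w]$ be polynomial in $r_i$, where $i\ne1$, and write
$G$ in the affine coordinates above. If a monomial of its top part has exponent
$k$ in $f$ and exponent $n$ in $g$, then $n\le2k$.
\end{lemma}

\begin{proof}
We may assume $d=n-k>0$. Give $f,v$ weight $1$ and $g,u$ weight $-1$. Take the
coefficient in $G$ of the relevant monomial in the other pair. Its component of
weight $-d$ is $u^d$ times a nonzero polynomial in $uv$, hence $g^d$ times a
polynomial in $fg$ of degree at least $d$. This degree is $k$, because $fg$ has
degree one in $(y,w)$ and $g^d(fg)^k$ comes from the top part. So $k\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
{\bf Step 1}: \emph{$H$ satisfies the conditions.} Let $G=H$ for $i\ge2$, and
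$G=H-y$ for $i=0$. Theorem \ref{main} gives $s_i(G)\equiv G$. Here we use, for
$i=0$, that the explicit dependence of $s_0$ on $t$ adds $-\alpha_0/(x-t)$ to the
Hamiltonian. Thus $G$ is polynomial both in $(f,g)$ and in $(f,g-a/f)$. By
\eqref{chart}, it is polynomial in $u,v,v^{-1}$, and for $a\neq0$ it has no pole
along $v=0$. The coefficients of the negative powers of $v$ are polynomial in
the parameters, so they vanish for $a=0$ too. Finally, $s_1$ fixes $H$ and turns
$r_2$ into $r_1$.

{\bf Step 2}: \emph{Terms of degree at least two in $(y,w)$.} Let $F$ be as in
the theorem, with top part $\sum_{j+k=N}\varphi_{jk}(x,z)y^jw^k$, and suppose
$N\ge2$. Then $F-y$ has the same top part. Lemma \ref{top} for
$r_0,r_5,r_6,r_2,r_4$ gives
\[
(x-t)^{\lceil j/2\rceil}\bigl(z(z-1)\bigr)^{\lceil k/2\rceil}
\ \big|\ \varphi_{jk},\qquad
\deg_x\varphi_{jk}\le2j,\qquad \deg_z\varphi_{jk}\le2k.
\]
As $\deg F\le5$, the only possible coefficients are $\varphi_{30}(x)$,
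$\varphi_{20}(x)$, $\varphi_{02}(z)$ and $\varphi_{11}=2\kappa(x-t)z(z-1)$, with
$\kappa\in\mathbb C(t)$. By the lemma for $r_3$, the restriction of the top part
to $x=z$ is a multiple of $(y+w)^N$. This excludes $N=3$, and for $N=2$ it gives
$\varphi_{20}(q)=\varphi_{02}(q)=\kappa q(q-1)(q-t)$. Hence, for some
$\lambda\in\mathbb C(t)$, the polynomial $G=F-\lambda H$ has degree at most one
in $(y,w)$. If $N<2$, take $\lambda=0$.

{\bf Step 3}: \emph{The remaining terms.} Write $G=\varphi y+\psi w+\chi$, with
coefficients in $\mathbb C(t)[x,z]$. It is polynomial in $r_1,\dots,r_6$. By the
lemma for $r_2,r_4$, we have $\varphi=\varphi(x)$ and $\psi=\psi(z)$, of degree at
most two. By $r_3,r_5,r_6$, we get $\varphi(q)=\psi(q)=\mu q(q-1)$. So
$G-\mu(B_1+B_2)$ is free of $y,w$. Like $B_1+B_2$, it is polynomial in $r_2$ and
$r_4$, and therefore it is free of $x,z$ as well. In $r_1$, the function
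$B_1+B_2$ is a polynomial plus the polar term $-\alpha_1x$. Since
$\alpha_1\ne0$, we obtain $\mu=0$, that is, $F\equiv\lambda H$. Then
$(F-y)-\lambda(H-y)\equiv(\lambda-1)y$ is polynomial in $r_0$, so $\lambda=1$.
\end{proof}

\begin{remark}\label{zero}
If $\alpha_1=0$, then $r_1=r_2$, and $H'=(B_1+B_2)/(t(t-1))$ satisfies the
holomorphy conditions. For $r_0,r_3,r_5,r_6$ this holds because $H'$ (or $H'-y$
for $r_0$) is a polynomial in $f$, $fg$ and the other pair. In that case
$(H+H')/2$ is a second solution of degree $5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DKK} S. Derkachov, D. Karakhanyan and R. Kirschner,
\emph{Yang--Baxter $R$ operators and parameter permutations},
arXiv:hep-th/0703076.

\bibitem{FISS} K. Fuji, K. Inoue, K. Shinomiya and T. Suzuki,
\emph{Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ and monodromy
preserving deformation}, arXiv:1011.0276.

\bibitem{FS} K. Fuji and T. Suzuki,
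\emph{Higher order Painlev\'e system of type $D^{(1)}_{2n+2}$ arising from
integrable hierarchy}, arXiv:0704.2574.

\bibitem{H} J. E. Humphreys,
\emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{LOZ} A. Levin, M. Olshanetsky and A. Zotov,
\emph{Painlev\'e VI, rigid tops and reflection equation}, arXiv:math/0508058.

\bibitem{NY} M. Noumi and Y. Yamada,
\emph{Affine Weyl groups, discrete dynamical systems and Painlev\'e equations},
Comm. Math. Phys. \textbf{199} (1998), 281--295.

\bibitem{Od} A. Odesskii,
\emph{Local action of the symmetric group and the twisted Yang--Baxter
relation}, arXiv:math/0110268.

\bibitem{O} K. Okamoto,
\emph{Studies on the Painlev\'e equations I. Sixth Painlev\'e equation
$P_{VI}$}, Ann. Mat. Pura Appl. \textbf{146} (1987), 337--381.

\bibitem{S} Y. Sasano,
\emph{Coupled Painlev\'e VI systems in dimension four with affine Weyl group
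symmetry of types $B_6^{(1)}$, $D_6^{(1)}$ and $D_7^{(2)}$}, arXiv:0704.2478.

\bibitem{SY} Y. Sasano and Y. Yamada,
\emph{Symmetry and holomorphy of Painlev\'e type systems},
RIMS K\^oky\^uroku Bessatsu \textbf{B2} (2007).

\end{thebibliography}

\end{document}
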